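# Two Soundness Thresholds for Relaxed Local Decoding: A Trichotomy for Linear Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

A locally decodable code (LDC) lets one read any message bit from a corrupted codeword with few queries. In a relaxed LDC (RLDC) the decoder may give up on a corrupted word, and its soundness error $s$ is the probability that it answers wrongly instead. Grigorescu, Kumar, Manohar and Mon proved that a binary linear $q$-query RLDC with $s<2^{-\lfloor q/2\rfloor}$ is an LDC.

We determine what happens for larger $s$. For every $q\ge3$ there are two explicit thresholds, $\tau(q)=2^{-\lfloor (q-1)/2\rfloor}$ and $\sigma(q)=\Theta(\sqrt q\,2^{-q/2})$. Below $\tau(q)$, a binary linear $q$-RLDC of length $n$ is an LDC with $O(1)$ queries. Between the thresholds it is an LDC with $O(\log n)$ queries and radius $\Omega(1/\log n)$, and this many queries can be necessary. Above $\sigma(q)$ there are RLDCs of polynomial length for which full decoding needs $n^{\Omega(1)}$ queries.

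We also show that linear $4$-RLDCs with $s<1/2$ are $4$-LDCs, and that this fails for $5$ queries.

## 1 Introduction

A code $C\colon\mathbb F_2^k\to\mathbb F_2^n$ is locally decodable [KT00] if each message bit can be recovered, with good probability, from a few positions of a corrupted codeword. All known constant-query LDCs, including the matching vector codes of [Yek08, Efr12], have superpolynomial length.

Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan [BGHSV06] allowed the decoder to output a failure symbol $\bot$ on corrupted words. This relaxation brings the length down to $k^{1+O(1/q)}$ for large constant $q$, which is optimal up to the hidden constant [GGS26]. For two queries it gives essentially nothing [BBC+23]. Over a larger constant alphabet it already shortens $3$-query codes [GMWZ25].

Grigorescu, Kumar, Manohar and Mon [GKMM25] showed that the value of the relaxation depends on the soundness error. They proved that a binary linear $q$-RLDC with soundness error below $2^{-\lfloor q/2\rfloor}$ is a $q$-LDC. They also built a linear $15$-RLDC of length $k^{O(\log\log k)}$ that is not a constant-query LDC. Cheng, Li and Mao [CLM26] removed linearity for nonadaptive decoders, at the lower threshold $2^{-q}$. These works leave the following question.

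**Question 1.1.** Given $q$ and $s$, how many queries does it take to fully decode a linear $q$-RLDC with soundness error $s$?

A special case is posed in [GKMM25], where the answer for linear codes is placed between $4$ and $15$.

**Question 1.2.** What is the least $q$ for which some $q$-RLDC is not a $q$-LDC?

**Locally correctable codes.** Both questions also make sense for locally correctable codes (LCCs) and relaxed LCCs (RLCCs), whose decoders recover codeword bits. For these, [GKMM25] place the answer to Question 1.2 between $4$ and $41$.

### 1.1 Our results

All codes in this paper are binary and linear. Decoders may be adaptive.

**Definition 1.3.** $C$ is a $(q,\delta,c,s)$-RLDC if some randomized $q$-query decoder, with outputs in $\{0,1,\bot\}$, satisfies the following for all messages $b$ and indices $i$.

1. Given $C(b)$, it outputs $b_i$ with probability at least $c$.
2. Given any word within distance $\delta n$ of $C(b)$, it outputs $1-b_i$ with probability at most $s$.

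If the decoder never outputs $\bot$, then $C$ is a $(q,\delta,c,s)$-LDC. RLCCs and LCCs are defined in the same way, with $C(b)_i$ in place of $b_i$.

**The thresholds.** Let $\tau(q)=2^{-\lfloor(q-1)/2\rfloor}$. Let $s_0(q)=2/(2^{q/2}+1)$ for even $q\ge6$, and $s_0(q)=\tau(q)$ otherwise.

Put $\rho_d=2^d-d-1$. For $q\ge3$, let $d$ be the least integer with $d+2\rho_d\ge q$, and let $r=\lfloor(q-d)/2\rfloor$. Define
$$
\sigma(q)=\begin{cases}3/5&\text{if }q=4,\\ 2^{-r}&\text{if $q-d$ is even and }q\ne4,\\ 2^{-r}-2^{\rho_{d-1}-2r-2}&\text{if $q-d$ is odd.}\end{cases}
$$
Since $d=\log_2q+O(1)$, we have $\sigma(q)=\Theta(\sqrt q\,2^{-q/2})$.

| $q$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| [GKMM25] | 1/2 | 1/4 | 1/4 | 1/8 | 1/8 | 1/16 | 1/16 |
| $s_0(q)$ | 1/2 | 1/2 | 1/4 | 2/9 | 1/8 | 2/17 | 1/16 |
| $\tau(q)$ | 1/2 | 1/2 | 1/4 | 1/4 | 1/8 | 1/8 | 1/16 |
| $\sigma(q)$ | 3/4 | 3/5 | 1/2 | 3/8 | 1/4 | 7/32 | 1/8 |

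**Our main results.** The first theorem turns relaxed decoders into full ones.

**Theorem 1.** Let $C$ be a linear $(q,\delta,c,s)$-RLDC with $q\ge2$, and let $0<\alpha<1$. In each case below, $C$ is an $(R,\delta\varepsilon/R,1,\varepsilon)$-LDC for every $\varepsilon>0$.

1. If $s<c\,s_0(q)$, with $R=q$.
2. If $s<(1-\alpha)c\,\tau(q)$, with some $R\le q^{1+1/(2\alpha)}$.
3. If $q\ge3$ and $s<(1-\alpha)c\,\sigma(q)$, with $R=O(q^4\alpha^{-1}\log n)$. For $q=4$ this item assumes $c=1$.

The same holds for RLCCs and LCCs.

Item 1 contains the binary threshold theorem of [GKMM25] and raises its threshold for every even $q$. It also keeps the radius from shrinking as $s$ approaches the threshold. The second theorem shows that $\tau$ and $\sigma$ are exact.

**Theorem 2.** Fix $q\ge3$ and $s<1$. There are constants $\delta,\beta>0$ such that the following hold for all large $k$.

1. If $s>\tau(q)$, some linear code of dimension $k$ and length $2^{\Theta(k)}$ is both a $(q,\delta,1,s)$-RLDC and a $(q,\delta,1,s)$-RLCC.
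2. If $s>\sigma(q)$, some linear code of dimension $k$ and length $\operatorname{poly}(k)$ is a $(q,\delta,1,s)$-RLDC.

Neither code is an LDC or an LCC with $\beta k$ queries, radius $1/(\beta k)$ and error below $1/2$.

Call the least $R$ for which $C$ is an $(R,\delta/(3R),1,1/3)$-LDC the *locality* of $C$. The two theorems answer Question 1.1.

**Corollary 1.4 (Trichotomy).** Fix $q\ge3$, $s<1$ and a sufficiently small $\delta>0$. The worst-case locality of linear $(q,\delta,1,s)$-RLDCs of length $n$ is
$$
O(1)\ \text{ if } s<\tau(q),\qquad \Theta(\log n)\ \text{ if }\tau(q)<s<\sigma(q),\qquad n^{\Omega(1)}\ \text{ if } s>\sigma(q).
$$

For $q\neq4$ and completeness $c$, the thresholds are exactly $c\tau(q)$ and $c\sigma(q)$. To see tightness, let the decoders of Theorem 2 output $\bot$ with probability $1-c$.

**Corollary 1.5.** For linear codes with perfect completeness and any fixed soundness error in $(1/4,1/2)$, the answer to Question 1.2 is $5$, both for decoding and for correcting.

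**Codes of polynomial length.** Theorem 2 gives linear RLDCs of polynomial length with $6$ queries and error below $1/2$, and with $7$ queries and error below $1/3$. By Theorem 1, saving one query in either statement would give a polynomial-length LDC with $O(\log k)$ queries and radius $\Omega(1/\log k)$. We know of no such code.

**What remains open.** For even $q\ge6$, the threshold for being an LDC with exactly $q$ queries lies in $[\,2/(2^{q/2}+1),\,2/2^{q/2}\,]$, and we do not determine it. We prove that $\sigma(q)$ is tight only for RLDCs, and not for RLCCs. We do not treat nonlinear codes or soundness error equal to a threshold.

## 2 Techniques

### 2.1 The proof strategy for Theorem 1

If $C$ is not an $R$-query LDC, then some small set $H$ meets every recovery set of size at most $R$. We corrupt $H$ in two ways.

The first attack copies a random wrong codeword onto $H$, as in [GKMM25]. We refine it by treating as trusted every coordinate that is a short sum of coordinates outside $H$, up to the target bit.

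The second attack cuts the coordinates into clusters of diameter $O(\log n)$ and lies consistently within each cluster. It passes almost all parity checks that involve at most two untrusted bits. The remaining checks form a code of distance $3$, so the Hamming bound limits their number. This is the source of $\rho_d$. The threshold $\sigma(q)$ is the value of the best mixture of the two attacks, with a third attack needed for $q=4$.

Graph decompositions were used in this way by Ben-Sasson, Harsha, Lachish and Matsliah [BHLM09]. They showed that short $3$-query PCPs of proximity (PCPPs) cannot be as sound as exponentially long ones. The case $q=3$ of Theorem 1(3), and the Hadamard table behind Theorem 2(1), are close analogues of their results.

### 2.2 The proof strategy for Theorem 2

As in [BGHSV06], our codes consist of many copies of a base code and a comparatively short table of linear functions. The decoder reads the table along a system of linear forms, as in the hypergraph test of [ST09] and the pairwise-independent predicates of [Cha16].

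Low-degree polynomials can pass such tests, and perfect completeness forbids the usual remedy of adding noise. We therefore iterate a linear PCPP to build a polynomial-size family of subspaces on which a cheating table has small Gowers norm. The proof combines a telescoping argument, in the spirit of analytic parallel repetition [DS14], with degree lowering, in the spirit of [PP24].

## 3 Preliminaries

### 3.1 Linear codes and fooling

Let $V=\mathbb F_2^k$, and write $C(b)_j=\langle v_j,b\rangle$ with rows $v_j\in V$. Put $v_T=\sum_{j\in T}v_j$.

A *target* is a nonzero $e\in V$, and to decode it is to compute $\langle e,b\rangle$. LDCs use the unit vectors as targets and LCCs use the nonzero rows, so we treat both at once. A *recovery set* is a set $T$ with $v_T=e$.

An error pattern $z\in\mathbb F_2^n$ *fools* $Q\subseteq[n]$ if some linear functional $\psi$ satisfies $\psi(e)=1$ and $\psi(v_j)=z_j$ for all $j\in Q$. The next lemma uses the rerandomization idea of [Gol24].

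**Lemma 3.1.** Suppose $e$ has a relaxed decoder with parameters $(q,\delta,c,s)$. There is a distribution $\mu$ on sets of size at most $q$ such that every $z$ of weight at most $\delta n$ satisfies
$$c\cdot\Pr_{Q\sim\mu}[z\text{ fools }Q]\le s .$$
If $c=1$, the rows of each $Q$ in the support of $\mu$ span $e$.

*Proof.* Run the decoder on $C(b)$ for a uniform $b$. Let $\mu$ be the law of the queried set, conditioned on a correct output.

Fix the coins, so that the decoder is a decision tree. Consider a leaf whose query set $Q$ is fooled by $z$ via $\psi=\langle\cdot,a\rangle$. If $C(b)$ reaches this leaf and is decoded correctly, then $C(b+a)+z$ reaches the same leaf, and the output is wrong for the message $b+a$. Different leaves yield disjoint sets of such messages. So the error on $C(b')+z$, averaged over $b'$, is at least $c\Pr_\mu[z\text{ fools }Q]$.

If $c=1$, then $\langle e,b\rangle$ is constant on the affine space of messages reaching a leaf. Hence the rows of that leaf span $e$. ∎

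### 3.2 Two cited results

**Fact 3.2 ([Bar96]).** For every $D>0$, a pseudometric space on $p$ points has a random partition into clusters of diameter at most $D$ in which two points at distance $x$ are separated with probability $O(x\log p/D)$.

**Fact 3.3 (Linear PCPPs [BGHSV06, Theorem 3.3 and Section 8.4]).** Fix $\kappa'>0$. Every subspace $\mathcal L\subseteq\mathbb F_2^N$ has a *linear* map $\pi\colon\mathcal L\to\mathbb F_2^{\operatorname{poly}(N)}$ and a nonadaptive verifier that uses $O(\log N)$ coins and $O(1)$ queries to an input and a proof. The verifier always accepts $(x,\pi(x))$ for $x\in\mathcal L$. If $x$ has relative distance at least $\kappa'$ from $\mathcal L$, it rejects every proof with probability at least $1/2$.

### 3.3 Gowers norms

For $G\colon V\to\mathbb R$, let $\partial_hG(x)=G(x)G(x+h)$ and $G^a(x)=\frac12(G(x)-G(x+a))$. For subspaces $X_1,\dots,X_D\subseteq W$, put
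$$[G]_{W;X_1,\dots,X_D}=\mathbb E_{x\in W,\ h_i\in X_i}\,\partial_{h_1}\cdots\partial_{h_D}G(x),\qquad \|G\|_{U^D(W)}^{2^D}=[G]_{W;W,\dots,W}.$$
We use three standard facts.

* **(G1)** Shrinking any $X_i$ cannot decrease the bracket. Indeed, with the other directions fixed, it is the mean square of the averages of a function over the cosets of $X_i$.
* **(G2)** The norms are nondecreasing in $D$. They are unchanged by shifts from $W$ and by pulling back along a linear surjection onto $W$. Also $\|G\|_{U^2(W)}^4=\sum_\chi\widehat G(\chi)^4$, summed over the characters of $W$.
* **(G3)** If $\lambda_1,\dots,\lambda_p$ are distinct nonzero linear forms in $d$ variables, $p\le D+1$, and all $|G_i|\le1$, then $|\mathbb E_{x\in W^d}\prod_iG_i(\lambda_i(x))|\le\|G_1\|_{U^D(W)}$. This is the generalized von Neumann inequality; see [GW10].

## 4 RLDCs Below the Thresholds Are LDCs

In this section we prove Theorem 1. Fix a target $e$ and an integer $R\ge q$. Take a maximal family of disjoint recovery sets of size at most $R$.

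Suppose the family has at least $\delta n/R$ members. Then we decode by summing over a random member, as in [KT00]. This has perfect completeness, and $\delta\varepsilon n/R$ errors spoil at most an $\varepsilon$ fraction of the members.

Suppose instead that the family is smaller. Its union $H$ then has fewer than $\delta n$ elements and meets every recovery set of size at most $R$. We will construct a random $z$, supported on $H$, that fools every $Q$ in the support of $\mu$ with probability at least the relevant threshold. By Lemma 3.1, this contradicts the hypothesis on $s$.

For $x\in V$, let $\|x\|$ be the least size of a set $S\subseteq[n]\setminus H$ with $x+v_S\in\{0,e\}$, or $\infty$ if there is none. This is subadditive, and $\|x+e\|=\|x\|$. If $\|x\|\le R/2$, all representations $x=v_S+\gamma e$ with $S\cap H=\emptyset$ and $|S|\le R/2$ have the same $\gamma$, which we call $\operatorname{val}(x)$. Whenever the values are defined,
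$$
\sum_i x_i=\gamma e\ \text{ and }\ \sum_i\|x_i\|\le R\quad\Longrightarrow\quad\sum_i\operatorname{val}(x_i)=\gamma .\tag{1}
$$
Both assertions hold because otherwise a recovery set of size at most $R$ would avoid $H$.

Fix a *scale* $\Delta\ge1$ with $q\Delta\le R$. Call $j$ *near* if $\|v_j\|\le\Delta$, and *far* otherwise. Every $j\notin H$ is near and has $\operatorname{val}(v_j)=0$.

Split a set $Q$ of size at most $q$ into its near part $Q_0$ and far part $Q_1$. Let $X_i$ be the span of $e$ and the rows in $Q_i$. By (1), there is a functional $\psi$ on $X_0$ with $\psi(e)=1$ and $\psi(v_j)=\operatorname{val}(v_j)$ for $j\in Q_0$. Define
$$d_Q=\dim\big((X_0+X_1)/X_0\big),\qquad r_Q=|Q_1|-d_Q,\qquad I_Q=\dim(X_0\cap X_1)-1 .$$
Since $\dim X_1=1+d_Q+I_Q$, we have
$$I_Q\le r_Q,\qquad I_Q\le|Q_0|\le q-d_Q-r_Q.\tag{2}$$

### 4.1 The codeword attack

Choose a uniform functional $\psi'$ on $V$ with $\psi'(e)=1$. Set $z_j=\operatorname{val}(v_j)$ for near $j$, and $z_j=\psi'(v_j)$ for far $j$.

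**Lemma 4.1.** The codeword attack fools $Q$ with probability at least $2^{-I_Q}$.

*Proof.* With this probability $\psi'$ agrees with $\psi$ on $X_0\cap X_1$. In that case $\psi$ and $\psi'|_{X_1}$ have a common linear extension. ∎

By (2), $I_Q\le q/2$. Call $Q$ *tight* if equality holds. Then $X_0=X_1$, and the rows of $Q_0$ and of $Q_1$ are two bases of $X_0/\langle e\rangle$, each of size $q/2$. A set that is not tight is fooled with probability at least $\tau(q)$.

*Proof of Theorem 1(1).* Take $R=q$ and $\Delta=1$. For odd $q$, no set is tight.

The same is true for $q\in\{2,4\}$. Any two bases of $\mathbb F_2$, or of $\mathbb F_2^2$, share a vector. So a tight set would contain a far row equal to a near row modulo $e$, which is impossible.

Now let $q=2t\ge6$. Define a fixed pattern by $z^*_j=\operatorname{val}(v_j)$ if $\|v_j\|\le t$, and $z^*_j=0$ otherwise. In a tight set, each far row is a sum of at most $t$ rows from $Q_0$ and a multiple of $e$. So $\|v_j\|\le t$, and (1) gives $\operatorname{val}(v_j)=\psi(v_j)$. Thus $z^*$ fools every tight set.

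Use $z^*$ with probability $1/(2^t+1)$, and the codeword attack otherwise. A tight set is fooled with probability at least $(1+2^t\cdot2^{-t})/(2^t+1)$. Any other set is fooled with probability at least $2^t\cdot2^{1-t}/(2^t+1)$. Both quantities equal $s_0(q)$. ∎

*Proof of Theorem 1(2).* By Item 1 we may assume $q=2t\ge6$. Let $p=\lceil1/(2\alpha)\rceil$ and $R=qt^{p-1}$. Run the codeword attack at a uniform scale $\Delta\in\{1,t,\dots,t^{p-1}\}$.

If $Q$ is tight at scale $\Delta$, all of its rows have $\|v_j\|\le t\Delta$, so it has no far part at any larger scale. Hence $Q$ is tight at one scale at most. It is therefore fooled with probability at least $(1-\frac1{2p})\tau(q)\ge(1-\alpha)\tau(q)$. ∎

### 4.2 The cluster attack

Take $\Delta=1$, $D=\Theta(q^3\alpha^{-1}\log n)$ with a large enough constant, and $R=qD$. Apply Fact 3.2 to the points $0,v_1,\dots,v_n$ with distance $\|x+x'\|$, treating each class of points at finite distance separately.

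Give every cluster $\mathcal C$ a center $x_{\mathcal C}\in\mathcal C$ and an independent uniform bit $\xi_{\mathcal C}$. The exception is the cluster of $0$, which gets center $0$ and bit $0$. Set $z_j=\operatorname{val}(v_j)$ for near $j$. For far $j$, let $\mathcal C(j)$ be the cluster of $v_j$ and set
$$z_j=\xi_{\mathcal C(j)}+\operatorname{val}(v_j+x_{\mathcal C(j)}).$$

Let $m_Q$ be the number of distinct nonzero images in $V/X_0$ of the rows in $Q_1$, and let $J_Q=m_Q-d_Q$. Then $J_Q\le\min(r_Q,\rho_{d_Q})$.

**Lemma 4.2.** The cluster attack fools $Q$ with probability at least $(1-\alpha)2^{-J_Q}$.

*Proof.* The sets $T\subseteq Q_1$ with $v_T\in X_0$ form a vector space $\mathcal R$ of dimension $r_Q$. The pattern $z$ fools $Q$ exactly when the linear form
$$\Theta(T)=\sum_{j\in T}z_j+\psi(v_T)$$
vanishes on $\mathcal R$.

Fix the partition. Let $\mathcal R_0$ consist of those $T\in\mathcal R$ that have an even number of elements in every cluster other than the cluster of $0$. For $T\in\mathcal R_0$, write $v_T=v_S+\gamma e$ with $S\subseteq Q_0$. The centers cancel, so
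$$\sum_{j\in T}(v_j+x_{\mathcal C(j)})+\sum_{j\in S}v_j=\gamma e .$$
There are at most $q$ terms, each of norm at most $D$. The bits $\xi$ also cancel, so (1) gives $\Theta(T)=0$. On a complement of $\mathcal R_0$, the bits $\xi$ make $\Theta$ uniformly random. Hence $z$ fools $Q$ with probability $2^{-\dim(\mathcal R/\mathcal R_0)}$.

If $\{j\}\in\mathcal R$ then $\|v_j\|\le q$, and if $\{j,j'\}\in\mathcal R$ then $\|v_j+v_{j'}\|\le q$. With probability at least $1-\alpha$, the partition separates none of the corresponding pairs $(v_j,0)$ and $(v_j,v_{j'})$. Then all members of $\mathcal R$ of size one or two lie in $\mathcal R_0$. They span a space of dimension $|Q_1|-m_Q$, so $\dim(\mathcal R/\mathcal R_0)\le J_Q$. ∎

*Proof of Theorem 1(3).* We mix the two attacks, both at scale $1$, and omit the common factor $1-\alpha$. Write $I=I_Q$ and $J=J_Q$. By (2),
$$2I\le q-d_Q,\qquad I+J\le q-d_Q,\qquad J\le\rho_{d_Q}.$$
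The definition of $d=d(q)$ gives
$$\rho_{d-1}\le r\quad\text{and}\quad\lceil(q-d)/2\rceil\le\rho_d .\tag{3}$$
For $q\ge5$ we have $d\ge3$, and so $\rho_{d'}<\rho_{d-1}$ for every $d'<d-1$.

**Case $q=d+2r\ge5$.** Use each attack with probability $1/2$. We need $\frac12(2^{-I}+2^{-J})\ge2^{-r}$.

* If $d_Q\ge d$, then $I+J\le2r$, and the AM–GM inequality applies.
* If $J\le r-1$, the second term alone suffices.
* Otherwise $d_Q<d$ and $J\ge r$. By (3) this forces $d_Q=d-1$ and $J=r$, and then $I\le r$.

**Case $q=d+2r+1$.** Let $K=2^{r+1-\rho_{d-1}}\ge2$, so that $\sigma(q)=2^{-r-1}(2-1/K)$. Use the cluster attack with probability $1/K$. We need
$$(1-1/K)\,2^{r+1-I}+2^{\rho_{d-1}-J}\ \ge\ 2-1/K.$$

* If $d_Q\ge d$, then either $I\le r-1$ and the first term is at least $2$, or $I=r$ and $J\le r+1$, which also suffices.
* If $d_Q=d-1$, or if $q=3$ and $d_Q=0$, then $I\le r+1$ and $J\le\rho_{d-1}$, which suffices.
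* Otherwise $J\le\rho_{d-1}-1$, and the second term is at least $2$.

**Case $q=4$.** Use each attack with probability $2/5$. With the remaining probability $1/5$, use the pattern that is $1$ exactly on the far coordinates.

No set is tight, so $I\le1$. Also $J\le\min(4-d_Q,\rho_{d_Q})\le1$. If $I=0$ or $J=0$, the first two attacks already contribute $3/5$.

Otherwise they contribute $2/5$, and we must have $d_Q=2$, $|Q_0|=1$ and $|Q_1|=m_Q=3$. The three far rows are then the three nonzero points of a plane in $V/X_0$, so $v_{Q_1}\in X_0$. Since $\dim X_1=4$, the far rows together with $e$ are independent. It follows that $v_Q\in\{0,e\}$. The rows of $Q$ span $e$ because $c=1$, so $v_Q=e$ and the four rows are independent. The third pattern has three ones on $Q$, and therefore fools it. ∎

## 5 Gowers Uniformity from Linear PCPPs

Let $N=2k$ and $\kappa=1/10$. Fix a linear code $C_0$ with rows $u_1,\dots,u_N\in V$ whose distance and dual distance both exceed $\kappa N$. For large $k$ a random matrix works, since the binary entropy of $\kappa$ is below $1/2$.

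**Lemma 5.1.** There is an absolute constant $m$ with the following property. Each $a\in V$ has a random $m$-tuple of vectors $T(a)$ that contains $a$ and takes $\operatorname{poly}(k)$ values. If $y\colon V\to\mathbb F_2$ has $y(a)=1$, and $y(u_j)=1$ for at most $\kappa N/2$ indices $j$, then $y$ is nonlinear on $\operatorname{span}T(a)$ with probability at least $1/2$.

*Proof.* For $a=0$, take the zero tuple. Otherwise apply Fact 3.3 to $\mathcal L=\{(C_0(b),\langle a,b\rangle1^N):b\in V\}$ with $\kappa'=\kappa/4$. Every input bit and proof bit is a linear function of $b$, so it corresponds to a vector of $V$. Let $T(a)$ list $a$ and the queried vectors.

Answer the verifier's queries using $y$. The resulting input is $\kappa/4$-far from $\mathcal L$, so the verifier rejects with probability at least $1/2$. When $y$ is linear on $\operatorname{span}T(a)$, the answers agree with an honest pair, and the verifier accepts. ∎

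Call a random function $G\colon V\to[-1,1]$ *$\eta$-stable* if, for every fixed $x\in V$,
$$\mathbb E_{G,\ j\in[N]}\,(G(x+u_j)-G(x))^2\le\eta^2 .$$
In that case the shifts of $G$ and the functions $G^a$ are $\eta$-stable, and $\partial_hG$ is $2\eta$-stable.

### 5.1 The linear case

**Lemma 5.2.** There is an absolute constant $K_0$ with the following property. Fix $a_1,\dots,a_p\in V$. Let the subspaces $U_i=\operatorname{span}T(a_i)$ be sampled independently, and let $W=\sum_iU_i$. If $G$ is $\eta$-stable and independent of the $U_i$, then
$$\sum_{i=1}^p\mathbb E\,\|G^{a_i}\|_{U^2(W)}^4\le K_0(1+p\eta^2).$$

*Proof.* For $\phi\colon V\to[-1,1]$ and a subspace $U$, define
$$\operatorname{def}_U(\phi)=\mathbb E_{x\in U}\phi(x)^4-\|\phi\|_{U^2(U)}^4=\mathbb E_{x_1+x_2+x_3+x_4=0}\Big[\tfrac14\sum_i\phi(x_i)^4-\prod_i\phi(x_i)\Big],$$
where the quadruples lie in $U$. By AM–GM, every quadruple contributes a nonnegative amount.

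**One step.** We claim that for $U=\operatorname{span}T(a)$,
$$\mathbb E_U\|\phi^a\|_{U^2(U)}^4\le K_0\Big(\mathbb E_U\operatorname{def}_U(\phi)+\mathbb E_j(\phi^a(u_j)-\phi^a(0))^2\Big).\tag{4}$$

Put $P=\phi^a$ and $P'=\phi-P$. Shifting by $a\in U$ negates $P$ and fixes $P'$. So they have disjoint Fourier supports on $U$, and the averages over $U$ satisfy $\mathbb E\phi^4\ge\mathbb EP^4+\mathbb EP'^4$. Hence $\operatorname{def}_U(\phi)\ge\operatorname{def}_U(P)$.

Each quadruple has probability at least $8^{-m}$, and $(x,x,0,0)$ contributes $\frac12(P(x)^2-P(0)^2)^2$. Therefore
$$\|P\|^4_{U^2(U)}\le\max_{x\in U}P(x)^4\le2P(0)^4+4\cdot8^m\operatorname{def}_U(P).$$

It remains to bound $P(0)^4$, which we may assume is nonzero. Let $y(x)=1$ if $P(x)P(0)\le0$, and $y(x)=0$ otherwise. Then $y(a)=1$.

If $y(u_j)=1$ for more than $\kappa N/2$ indices, then $P(0)^4\le(2/\kappa)\,\mathbb E_j(P(u_j)-P(0))^2$.

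Otherwise, by Lemma 5.1, with probability at least $1/2$ there are $x,x'\in U$ with $y(x)+y(x')+y(x+x')=1$. The product of $P$ over $(0,x,x',x+x')$ is then at most $0$, so this quadruple contributes at least $P(0)^4/4$. Thus $P(0)^4\le8^{m+1}\,\mathbb E_U\operatorname{def}_U(P)$. This proves (4).

**Telescoping.** Let $W_i=U_1+\dots+U_i$, and let $x_{>i}$ be uniform in $U_{i+1}+\dots+U_p$. Put
$$M_i=\mathbb E\,\|G(x_{>i}+\cdot)\|_{U^2(W_i)}^4\in[0,1].$$
Condition on $G$, $W_{i-1}$ and $x_{>i}$, which are independent of $U_i$. For each character $\chi$ of $W_{i-1}$, let
$$\phi_\chi(u)=\mathbb E_{w\in W_{i-1}}G(x_{>i}+u+w)\chi(w).$$
By (G2), applied on $W_{i-1}$ and on $U_i\times W_{i-1}$,
$$M_{i-1}=\mathbb E\sum_\chi\mathbb E_{u\in U_i}\phi_\chi(u)^4,\qquad M_i=\mathbb E\sum_\chi\|\phi_\chi\|_{U^2(U_i)}^4 .$$
The second identity for $G^{a_i}$, together with (G1), gives
$$\mathbb E\|G^{a_i}\|_{U^2(W)}^4\le\mathbb E\sum_\chi\|\phi_\chi^{a_i}\|_{U^2(U_i)}^4 .$$
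Parseval's identity and stability give $\mathbb E\sum_\chi(\phi_\chi^{a_i}(u_j)-\phi_\chi^{a_i}(0))^2\le\eta^2$. Summing (4) over $\chi$, we obtain
$$\mathbb E\|G^{a_i}\|_{U^2(W)}^4\le K_0(M_{i-1}-M_i+\eta^2).$$
Now sum over $i$. ∎

### 5.2 Lowering the degree

Fix a target $e$. The *block of depth $0$* is the tuple $(e)$. To sample a block of depth $\ell+1$, sample a block of depth $\ell$ and append an independent $T(a)$ for each of its entries $a$. A block of depth $\ell$ has $(m+1)^\ell$ entries. For constant $\ell$ it takes $\operatorname{poly}(k)$ values.

**Lemma 5.3.** For all $D\ge1$ and $\varepsilon>0$ there are $p$ and $\eta>0$, independent of $k$ and $e$, with the following property. Let $W$ be the span of $p$ independent blocks of depth $D-1$. If $G$ is $\eta$-stable, independent of the blocks, and satisfies $G(\cdot+e)=-G$, then $\mathbb E\|G\|_{U^D(W)}^{2^D}\le\varepsilon$.

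*Proof.* For $D=1$, the mean of $G$ on $W=\{0,e\}$ is zero. For the inductive step, let $p_0,\eta_0$ work for $(D,\varepsilon/4)$.

Let $W$ be the span of $p$ blocks of depth $D$. Call an entry *old* if it was present at depth $D-1$, and *new* otherwise. For $\mathcal I\subseteq[p]$, let $A_{\mathcal I}$ be the span of the old entries of the blocks in $\mathcal I$, and let $A=A_{[p]}$. Let $\mathcal I$ be a uniform set of $p_1$ blocks. We will choose $p_1$ first, then $p$, and then $\eta\le\eta_0$.

Take uniform $h_1,\dots,h_{D-1}\in A$ and put $F=\partial_{h_1}\cdots\partial_{h_{D-1}}G$. By (G1),
$$\mathbb E\|G\|_{U^{D+1}(W)}^{2^{D+1}}\le\mathbb E\|F\|_{U^2(W)}^4 .$$
A character of $W$ is either trivial on $A_{\mathcal I}$ or equal to $-1$ on some old entry of a block in $\mathcal I$. Hence
$$\|F\|_{U^2(W)}^4\le[F]_{W;A_{\mathcal I}}+\sum_{a\text{ old in }\mathcal I}\|F^a\|_{U^2(W)}^4.\tag{5}$$

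**The sum in (5).** Given the old entries and the $h_i$, the function $F$ is $2^{D-1}\eta$-stable and independent of the new entries. Apply Lemma 5.2 to all the old entries, and then average over $\mathcal I$. The sum has expectation at most
$$\frac{p_1}{p}\,K_0\big(1+p(m+1)^{D-1}4^{D-1}\eta^2\big).$$
This is at most $\varepsilon/2$ when $p\ge4K_0p_1/\varepsilon$ and $\eta$ is small enough.

**The first term in (5).** Averaging over the $h_i$ and using (G1) bounds this term by
$$\mathbb E_{x\in W}\|G(x+\cdot)\|_{U^D(A_{\mathcal I})}^{2^D}.$$
The shift $x$ depends on the blocks, so the induction hypothesis does not yet apply.

Generate $x$ by summing all the entries with independent uniform coefficients. Call a block *quiet* if the coefficients of its new entries all vanish. This happens independently for different blocks, independently of the entries, and with probability at least $2^{-(m+1)^D}$. Choose $p_1$ so that $\mathcal I$ contains $p_0$ quiet blocks except with probability $\varepsilon/4$. Let $\mathcal J$ be the first $p_0$ of them.

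Condition on $\mathcal I$ and on the coefficients of the new entries. Given the entries, $x$ is now uniform on a coset of $A$. So by (G1), replacing $A_{\mathcal I}$ with $A_{\mathcal J}$ can only increase the average.

The blocks in $\mathcal J$ contribute an element of $A_{\mathcal J}$ to $x$, which does not affect the $U^D(A_{\mathcal J})$ norm. The rest of $x$ is independent of those blocks. The induction hypothesis therefore bounds the conditional expectation by $\varepsilon/4$.

The total is at most $\varepsilon/2+\varepsilon/4+\varepsilon/4$. ∎

## 6 RLDCs Above the Thresholds That Are Not LDCs

In this section we prove Theorem 2.

### 6.1 The construction of the code

Let $M\ge2$ be a large constant. For $\mathbf j\in[N]^M$ and $\theta\in\mathbb F_2^M$, put $\ell_{\mathbf j}(\theta)=\sum_i\theta_iu_{j_i}$. Let $\Lambda_{\mathbf j}$ be the image of $\ell_{\mathbf j}$.

Each target $e$ is assigned a random subspace $W\ni e$.

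* For Item 1, every nonzero vector is a target, and $W=V$.
* For Item 2, the targets are the unit vectors, and $W$ is given by Lemma 5.3 with $D=q$ and a small constant $\varepsilon$.

The code has two parts. The *table* has one coordinate for every vector that lies in some possible $W+\Lambda_{\mathbf j}$. The *base* has a coordinate with row $\ell_{\mathbf j}(\theta)$ for every pair $(\mathbf j,\theta)$. We repeat the base just often enough that the table is at most a $1/k$ fraction of the code.

The encoding is injective because the $u_j$ span $V$. The length is $2^{\Theta(k)}$ in Item 1 and $\operatorname{poly}(k)$ in Item 2.

### 6.2 The RLDC decoder and its analysis

Let $\lambda_1,\dots,\lambda_h$ be nonzero linear forms in variables $x_1,\dots,x_{d'}$. A *relation* is a set $w\subseteq[h]$ with $\sum_{i\in w}\lambda_i=0$. The relations form a vector space $\mathcal R$. A *test* consists of such a list of forms, a minimal nonempty relation $w_0$, and a label, *open* or *closed*. A subscript $w$ denotes a sum over $i\in w$.

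> **Algorithm 6.1.**
>
> **Given:** a received word, a target $e$, and a test.
>
> **Output:** a bit or $\bot$.
>
> **Operation:**
> 1. Sample $W$ and a uniform $\mathbf j$. Write $\ell=\ell_{\mathbf j}$, $\Lambda=\Lambda_{\mathbf j}$ and $\overline W=W+\Lambda$. Sample a uniform $x\in\overline W^{d'}$.
> 2. Sample $\theta_1,\dots,\theta_h\in\mathbb F_2^M$ and $\gamma_1,\dots,\gamma_h\in\mathbb F_2$ uniformly subject to $\gamma_{w_0}=1$. If the test is closed, also require $\theta_{w_0}=0$.
> 3. Read the table at $a_i=\lambda_i(x)+\ell(\theta_i)+\gamma_ie$ for each $i$.
> 4. Fix a basis of $\mathcal R$ containing $w_0$. For each basis element $w$, read a random copy of the base coordinate $(\mathbf j,\theta_w)$. In a closed test, skip this query for $w_0$ and use $0$. Let $o_w$ be the sum of this bit and the table bits indexed by $w$.
> 5. Output $o_{w_0}$ if $o_w=\gamma_wo_{w_0}$ for every basis element $w$. Otherwise output $\bot$.

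An open test makes $h+\dim\mathcal R$ queries, and a closed test makes one fewer. On a codeword we have $o_w=\gamma_w\langle e,b\rangle$, so completeness is perfect.

Each base query is uniformly distributed. So at radius $\delta$, some base query is corrupted with probability at most $2q\delta$. We omit this term below and choose $\delta$ small at the end.

Let $g\colon V\to\{\pm1\}$ equal $-1$ exactly on the corrupted table positions. The output is wrong exactly when $\prod_{i\in w}(-1)^{\gamma_i}g(a_i)=1$ for all $w\in\mathcal R$. The error is therefore
$$2^{-\dim\mathcal R}\sum_{w\in\mathcal R}\Gamma_w,\qquad\text{where }\ \Gamma_w=\mathbb E\prod_{i\in w}(-1)^{\gamma_i}g(a_i)\ \text{ and }\ \Gamma_\emptyset=1.\tag{6}$$

Let $\bar g(x)=\mathbb E_\theta\,g(x+\ell(\theta))$ and $f=\bar g^{\,e}$. Let $O$ be the set of characters of $\overline W$ that are trivial on $\Lambda$ and equal $-1$ at $e$. On $\overline W$, the function $f$ is the part of $g$ with Fourier support $O$. Define
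$$\omega=\mathbb E\sum_{\chi\in O}\widehat g(\chi)^2=\mathbb E\,\mathbb E_{x\in\overline W}f(x)^2,\qquad\zeta=\mathbb E\|f\|_{U^q(\overline W)} .$$
By (G2), $\mathbb E\sum_{\chi\in O}|\widehat g(\chi)|^3\le\zeta$.

**Claim 6.2.** In Item 2, the constants can be chosen so that $\zeta$ is arbitrarily small for all $g$.

*Proof.* Fix $x\in V$ and choose uniform $j_1,\dots,j_{M+1}$. Consider the function $\theta\mapsto g^e(x+\sum_{i\le M+1}\theta_iu_{j_i})$ on $\mathbb F_2^{M+1}$. Its Fourier coefficient at the singleton $\{M+1\}$ is $\frac12(f(x)-f(x+u_{j_{M+1}}))$. By symmetry and Parseval's identity, this coefficient has mean square at most $1/(M+1)$.

So $f$ is $2/\sqrt M$-stable. It is independent of the blocks and satisfies $f(\cdot+e)=-f$. It is also $\Lambda$-invariant, so its norms on $\overline W$ and on $W$ agree. Take $M\ge4/\eta^2$. Lemma 5.3 and Jensen's inequality then give $\zeta\le\varepsilon^{1/2^q}$. ∎

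Two observations control most of the terms in (6).

**(a)** Suppose $w$ contains an index $i\notin w_0$ whose form occurs only once in the list. Then $|\Gamma_w|\le\zeta$. To see this, average over $(\theta_i,\gamma_i)$, which is independent of everything else. The $i$-th factor becomes $f(\lambda_i(x))$. Now fix the other $\theta$'s and $\gamma$'s, group the remaining factors by form, and apply (G3).

**(b)** Any $|w_0|-1$ of the points $a_i$ with $i\in w_0$ are independent and uniform in $\overline W$, even given $\theta$ and $\gamma$. Also $a_{w_0}=\ell(\theta_{w_0})+e$. Hence
$$\Gamma_{w_0}=-\mathbb E\sum_\chi\chi(e)\,\widehat g(\chi)^{|w_0|}.$$
The sum is over the characters trivial on $\Lambda$ for an open test, and over all characters for a closed test.

**The test $\mathsf P(d',t)$.** Let $d'\ge3$ and $1\le t\le\rho_{d'}$. Take $d'+t$ distinct nonzero forms, including $x_1,\dots,x_{d'}$ and $x_1+x_2+x_3$. Let $w_0$ be the relation among $x_1,x_2,x_3$ and their sum. Then $\dim\mathcal R=t$, and (a) applies to every relation other than $\emptyset$ and $w_0$.

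In (b), the characters with $\chi(e)=1$ contribute nonpositively. So $\Gamma_{w_0}\le\zeta$ for the open test. For the closed test, Parseval's identity gives $\Gamma_{w_0}\le\zeta+1-\omega$. Thus:

* the open test makes $d'+2t$ queries and has error at most $2^{-t}+\zeta$;
* the closed test makes $d'+2t-1$ queries and has error at most $2^{-t}(2-\omega)+\zeta$.

**The test $\mathsf{Rep}(d',t)$.** Let $d',t\ge1$. Take all $2^{d'}-1$ nonzero forms and $t$ extra copies of $x_1$. Let $w_0$ be a pair of copies of $x_1$, and let the test be open. Then $\dim\mathcal R=\rho_{d'}+t$.

Observation (a) applies to every relation except the even sets of copies of $x_1$. There are $2^t-1$ nonempty such sets $w$, and we claim each has $\Gamma_w\le\omega$.

If $w\not\supseteq w_0$, the pairs $(\theta_i,\gamma_i)$ for $i\in w$ are independent, and $\Gamma_w=\mathbb Ef(x_1)^{|w|}\le\omega$. If $w\supseteq w_0$, the two factors from $w_0$ average to $-\bar g(x_1)\bar g(x_1+e)\le f(x_1)^2$. The other factors average to $f(x_1)^{|w|-2}\in[0,1]$, which proves the claim.

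So the test makes $d'+2(\rho_{d'}+t)$ queries and has error at most
$$2^{-\rho_{d'}-t}\big(1+(2^t-1)\omega\big)+\zeta .$$
When $d'=1$, observation (a) is never used and the term $\zeta$ is absent.

*Soundness in Theorem 2(1).* Use $\mathsf{Rep}(1,\lfloor(q-1)/2\rfloor)$. Here $\overline W=V$, so $\widehat g$ does not depend on $\mathbf j$. By the distance of $C_0$, a nontrivial character is trivial on $\Lambda$ with probability at most $(1-\kappa)^M$. Hence $\omega\le(1-\kappa)^M$, and the error tends to $\tau(q)$ as $M$ grows. Every nonzero row is a target and zero rows are trivial to correct, so the code is also an RLCC. ∎

*Soundness in Theorem 2(2).* We obtain error $\sigma(q)+O(\zeta)$ in each case, which suffices by Claim 6.2. The parameters below are admissible by (3).

**Case $q=d+2r\ge5$.** Use the open test $\mathsf P(d,r)$.

**Case $q=d+2r+1\ge5$.** Let $K=2^{r+1-\rho_{d-1}}$. With probability $1/K$ run $\mathsf{Rep}(d-1,\log_2K)$. Otherwise run the closed test $\mathsf P(d,r+1)$. Both make $q$ queries. The error is at most
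$$2^{-r-1}\Big(\tfrac1K\big(1+(K-1)\omega\big)+\big(1-\tfrac1K\big)(2-\omega)\Big)+\zeta=2^{-r-1}\big(2-\tfrac1K\big)+\zeta=\sigma(q)+\zeta .$$

**Case $q=3$.** Let the *triangle test* have forms $x_1,x_2,x_1+x_2$. For its closed version, (b) gives $\Gamma_{w_0}\le\mathbb E\sum_\chi|\widehat g(\chi)|^3\le\zeta+1-\omega$. Mix it equally with $\mathsf{Rep}(1,1)$. The error is at most $\frac14(2-\omega+\zeta)+\frac14(1+\omega)\le\frac34+\zeta$.

**Case $q=4$.** Run the open triangle test with probability $3/5$. Run $\mathsf{Rep}(1,1)$ and the closed test $\mathsf P(3,1)$ with probability $1/5$ each. All three have $\dim\mathcal R=1$, so the error is $(1+\bar\Gamma)/2$, where $\bar\Gamma$ is the weighted average of the three values $\Gamma_{w_0}$.

By (b), a character with $|\widehat g(\chi)|=\nu\le1$ contributes to $5\bar\Gamma$ at most:

* $\nu^4\le\nu^2$, if it is nontrivial on $\Lambda$;
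* $3\nu^3-\nu^2-\nu^4=\nu^2-\nu^2(1-\nu)(2-\nu)\le\nu^2$, if it is trivial on $\Lambda$ and at $e$;
* $\nu^2+4\nu^3$, if it lies in $O$.

By Parseval's identity, $5\bar\Gamma\le1+4\zeta$. The error is at most $3/5+\zeta$. ∎

### 6.3 The code is not an LDC

Let $\beta=\kappa/M$ and fix any nonzero $e\in V$. By the dual distance of $C_0$, at most one set of at most $\kappa N/2$ rows $u_j$ sums to $e$. Let $j^*$ be an element of this set if it exists, and an arbitrary index otherwise.

Overwrite with zeros the table and every base coordinate whose tuple $\mathbf j$ contains $j^*$. This affects at most a $1/k+M/N\le1/(\beta k)$ fraction of the positions.

Any $\beta k$ of the remaining coordinates involve at most $\kappa N/2$ rows of $C_0$, none of which has index $j^*$. So they do not span $e$. For a uniform message $b$, the bit $\langle e,b\rangle$ is therefore unbiased at every leaf of any decision tree of depth at most $\beta k$. Hence every decoder with $\beta k$ queries errs with probability at least $1/2$ on some message. This completes the proof of Theorem 2. ∎
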